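\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Yang's inequality on discrete groups]{Yang's inequality on discrete groups: constants, hyperbolic groups and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Yadin proved universal inequalities for Dirichlet eigenvalues on amenable groups and on regular trees. For amenable groups we replace their constant $6/\mu_*$ by $2/\mu_*+2$, which is optimal up to an additive constant, and we characterize the step distributions that satisfy Yang's inequality. On torsion-free amenable groups the constant $9$ works for every step distribution.

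We also prove Yang's inequality for finitely supported walks on all amenable-by-hyperbolic groups. Finally, we show that it does not extend to all groups: on a certain $13$-regular Cayley graph it fails for every constant, already for the first two eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of a bounded domain in $\mathbb R^n$. Inequalities between them that do not involve the domain go back to Payne, P\'olya and Weinberger \cite{PPW} and to Hile and Protter \cite{HP}. The results of both papers follow from the inequality of Yang \cite{Yang,CY07},
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\]
Cheng and Yang \cite{CY09} found a version for hyperbolic space, in which the last factor is measured from the bottom of the spectrum. Discrete versions were obtained by Hua, Lin and Su \cite{HLS} for $\Z^n$, and by Hua and Yadin \cite{HY} for amenable groups and regular trees.

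We work in the setting of \cite{HY}. Throughout, $G$ is an infinite finitely generated group, and $\mu$ is a symmetric probability measure whose support generates $G$. The \textbf{Cayley network} $(G,\mu)$ has transition matrix $P(x,y)=\mu(x^{-1}y)$ and Laplacian $\Delta=I-P$ on $\ell^2(G)$. We put
\[
\lambda_{\min}=\min\spec\Delta,\qquad \mu_*=\inf\{\mu(s):1\ne s\in\supp\mu\}.
\]
The \textbf{Dirichlet eigenvalues} $\lambda_1\le\dots\le\lambda_{|\Omega|}$ of a finite set $\Omega\subset G$ are the eigenvalues of the compression of $\Delta$ to $\ell^2(\Omega)$.

\begin{dfn}[\cite{HY}]
\textbf{Yang's inequality} holds on $(G,\mu)$ with constant $C$ if, for all finite $\Omega$ and all $k<|\Omega|$,
\begin{equation}\label{eq:Y}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i-\lambda_{\min}).
\end{equation}
The \textbf{Yang-type inequality} is the weaker statement in which the $i$-th term on the left is multiplied by $1-\lambda_i$.
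\end{dfn}

We write $C_Y(G,\mu)\in[0,\infty]$ for the least constant in \eqref{eq:Y}.

\subsection{Amenable groups}

For amenable $G$ we have $\lambda_{\min}=0$, and Hua and Yadin proved that $C_Y(G,\mu)\le6/\mu_*$. We know of no later improvement. Our first result gives the correct dependence on $\mu_*$.

\begin{thm}\label{thm:finite}
Let $G$ be amenable and $\mu$ finitely supported. For all finite $\Omega$ and all $k<|\Omega|$,
\begin{equation}\label{eq:refined}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\Big(1-\big(\tfrac1{\mu_*}-1\big)\lambda_i\Big)\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i ,
\end{equation}
and the constant $4$ cannot be lowered. In particular,
\[
C_Y(G,\mu)\le\frac2{\mu_*}+2 .
\]
For every $m\in(0,\frac12]$ there is an amenable Cayley network with $\mu_*=m$ and $C_Y\ge\frac2m-2$.
\end{thm}

Bounds in terms of $\mu_*$ say nothing when the support is infinite. The quantity that controls $C_Y$ in general is the \textbf{gap ratio}
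\[
\kappa=\sup\{b/a:\ 0<a\le b,\ \ a,b\in\spec\Delta,\ \ (a,b)\cap\spec\Delta=\emptyset\}\in[1,\infty].
\]

\begin{thm}\label{thm:gap}
Let $G$ be amenable, with no assumption on the size of $\supp\mu$. Then
\[
\kappa-1\le C_Y(G,\mu)\le8\kappa+1 .
\]
Thus Yang's inequality holds if and only if $\kappa<\infty$.
\end{thm}

\begin{cor}\label{cor:tf}
Let $G$ be amenable. If $G$ is torsion-free, then $C_Y(G,\mu)\le9$ for every $\mu$. Otherwise $\sup_\mu C_Y(G,\mu)=\infty$.
\end{cor}

The best constant in the torsion-free case lies between $4$ and $9$. We do not determine it.

\subsection{Hyperbolic groups}

The non-amenable example in \cite{HY} is the simple random walk on the $d$-regular tree, for which the Yang-type inequality is proved with constant $8\sqrt{d-1}/d$. The next theorem covers all amenable groups, all infinite hyperbolic groups, and groups such as $F_2\times\Z$, with arbitrary finitely supported steps.

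\begin{thm}\label{thm:hyp}
Suppose that $G$ has an amenable normal subgroup $N$ such that $G/N$ is Gromov hyperbolic. Then $C_Y(G,\mu)<\infty$ for every finitely supported $\mu$.
\end{thm}

The constant here is not explicit, so for the simple random walk on a tree we do not improve the constant of \cite{HY}. In contrast with the amenable case, $C_Y$ cannot be bounded in terms of $\mu_*$, even for virtually free groups; see Remark~\ref{rem:vf}.

\subsection{General groups}

It is natural to ask whether every Cayley graph satisfies Yang's inequality. The case $k=1$ would give $\lambda_2-\lambda_1\le C(\lambda_1-\lambda_{\min})$. We show that this is false, and that no function tending to zero can replace the linear bound.

\begin{thm}\label{thm:counter}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\omega(t)\to0$ as $t\to0$. There are an infinite group $G$, a symmetric generating set of $13$ elements, and finite sets $\Omega_n\subset G$ such that, for the simple random walk,
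\[
\lambda_1(\Omega_n)\to\lambda_{\min}
\qquad\text{and}\qquad
\lambda_2(\Omega_n)-\lambda_1(\Omega_n)>\omega\big(\lambda_1(\Omega_n)-\lambda_{\min}\big).
\]
For $\omega(t)=\sqrt t$, neither Yang's inequality nor the Yang-type inequality holds with any constant. The group $G$ is an amalgamated product of a locally finite group and the lamplighter group.
\end{thm}

We do not know whether there is a finitely presented example.

Let us describe the proofs. As in \cite{HY}, the positive results come from inserting a test function into a commutator inequality. For amenable groups, Hua and Yadin use a harmonic cocycle. We use instead an eigenvector in an orthogonal representation, and choose its eigenvalue according to $\lambda_{k+1}$. Related equivariant maps appear in \cite{LP}, and unitary multipliers were used in commutator identities in \cite{HS11}. For hyperbolic groups the test function is the logarithm of a ratio of two Green functions, which we control with the estimates of Gou\"ezel \cite{Gou}.

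For the counterexample we place a large finite expander subgroup inside $G$, so that a neighbourhood of it almost attains $\lambda_{\min}$ while keeping a definite spectral gap. We then repeat this at infinitely many scales. The algebraic scheme is a folding sequence in the sense of Dunwoody \cite{Dun}. That a single factor of a free product can govern the spectral radius is known from the work of Cartwright \cite{Car}.

Section~\ref{sec:not} collects standard facts. Section~\ref{sec:univ} contains the commutator inequality and the two ways in which we use it. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:app} records consequences for the growth of eigenvalues.

\section{Notation and basic facts}\label{sec:not}

All functions are real valued or take values in a real Hilbert space. For a subgroup $H\le G$, the formula $Pf(x)=\sum_s\mu(s)f(xs)$ defines a self-adjoint operator on the \textbf{Schreier graph} $H\bs G$. For $U\subset H\bs G$, put
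\[
\rho(U)=\sup\{\IP{Pf,f}:\ \|f\|=1,\ \supp f\subset U\}.
\]
It suffices to consider non-negative, finitely supported $f$. Note that $\rho(G)=1-\lambda_{\min}$, and that $\rho(\Omega)=1-\lambda_1(\Omega)$ for finite $\Omega\subset G$.

\subsection{The ground state formula}
Let $h>0$, let $f=hv$ be finitely supported, and suppose that $Ph=rh$ on $\supp f$. Expanding the square gives
\begin{equation}\label{eq:gs}
r\|f\|^2-\IP{Pf,f}=\tfrac12\sum_{x,y}P(x,y)h(x)h(y)\big(v(x)-v(y)\big)^2 .
\end{equation}

\subsection{Quotients}
Let $H\le H'\le G$, and let $\tilde U\subset H\bs G$ be the preimage of $U\subset H'\bs G$. Then
\begin{equation}\label{eq:quot}
\rho(\tilde U)\le\rho(U),\qquad\text{with equality if }[H':H]<\infty .
\end{equation}
Indeed, given $f$ on $H\bs G$, let $\bar f(x)$ be the norm of $f$ on the fibre over $x\in H'\bs G$. Right multiplication maps fibres bijectively onto fibres, so $\IP{Pf,f}\le\IP{P\bar f,\bar f}$ by Cauchy--Schwarz. When the fibres are finite, lifting functions gives the reverse inequality.

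If $H$ is amenable, then $\ell^2(H\bs G)$ is weakly contained in $\ell^2(G)$ (see \cite[Appendices F, G]{BHV}), and so
\begin{equation}\label{eq:kesten}
\rho(H\bs G)=\rho(G).
\end{equation}

\subsection{Random partitions}
Suppose that a Schreier graph $X$ has a random partition in which every part $U$ satisfies $\rho(U)\le r$. Suppose also that any two neighbours are separated with probability at most $\delta$. Then
\begin{equation}\label{eq:cut}
\rho(X)\le r+\delta .
\end{equation}
Indeed, for a unit vector $f\ge0$, the pairs within parts contribute at most $r$ to $\IP{Pf,f}$. The other pairs contribute at most $\delta\IP{Pf,f}\le\delta$ in expectation.

\section{Universal inequalities}\label{sec:univ}

Fix a finite set $\Omega\subset G$, an orthonormal basis $(u_i)$ of Dirichlet eigenfunctions extended by zero, and $k<|\Omega|$. We abbreviate
\[
z=\lambda_{k+1},\qquad y_i=z-\lambda_i,\qquad E_i=\lambda_i-\lambda_{\min}.
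\]
Sums over $i$ run from $1$ to $k$. For a Hilbert space $\Hh$, a map $\alpha:G\to\Hh$ and $u\in\ell^2(\Omega)$, set
\begin{align*}
D(u)&=\tfrac12\sum_{x,x'}P(x,x')u(x)u(x')\|\alpha(x)-\alpha(x')\|^2,\\
Tu(x)&=\sum_{x'}P(x,x')u(x')\big(\alpha(x)-\alpha(x')\big).
\end{align*}
We write $\|\cdot\|_\Omega$ for the $\ell^2$ norm over $\Omega$.

The following lemma is the basic estimate of \cite[Section 3]{HY}. We include a short proof by the sum rules of Harrell and Stubbe \cite{HS97}.

\begin{lem}\label{lem:comm}
For every $\alpha$, we have $\sum_iy_i^2D(u_i)\le\sum_iy_i\|Tu_i\|_\Omega^2$.
\end{lem}

\begin{proof}
Let $a_{ij}=\sum_xu_i(x)u_j(x)\alpha(x)$. The eigenvalue equations give $\sum_xu_j(x)Tu_i(x)=(\lambda_j-\lambda_i)a_{ij}$. Also $D(u_i)=\sum_x\IP{Tu_i(x),u_i(x)\alpha(x)}$, by the symmetry of $P$. Parseval's identity yields
\[
\|Tu_i\|_\Omega^2=\sum_{j=1}^{|\Omega|}(\lambda_j-\lambda_i)^2\|a_{ij}\|^2,\qquad
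D(u_i)=\sum_{j=1}^{|\Omega|}(\lambda_j-\lambda_i)\|a_{ij}\|^2 .
\]
So the right side of the lemma minus the left side equals
\[
\sum_{i=1}^k\sum_{j=1}^{|\Omega|}(z-\lambda_i)(\lambda_j-\lambda_i)(\lambda_j-z)\|a_{ij}\|^2 .
\]
The terms with $j\le k$ cancel by antisymmetry, and those with $j>k$ are non-negative.
\end{proof}

Our first use of the lemma starts from a point of the spectrum.

\begin{prop}\label{prop:spec}
Let $0<\eps\in\spec\Delta$. There are vectors $b(s)$, $s\in G$, in a Hilbert space, with $b(1)=0$ and
\begin{equation}\label{eq:b}
\|b(s)\|\le2,\qquad\Big\|\sum_s\mu(s)b(s)\Big\|=\eps,\qquad\sum_s\mu(s)\|b(s)\|^2=2\eps ,
\end{equation}
and numbers $0\le\Lambda_i\le\frac12\lambda_i\sup_{s\in\supp\mu}\|b(s)\|^2$, such that
\begin{equation}\label{eq:master}
\sum_iy_i(y_i-\eps)\le\sum_iy_i\Big(4\lambda_i+(y_i-2\eps)\frac{\Lambda_i}\eps\Big).
\end{equation}
\end{prop}

\begin{proof}
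Take unit vectors $f_n\in\ell^2(G)$ with $\|(\Delta-\eps)f_n\|\to0$. Along a subsequence, the positive definite functions $g\mapsto\sum_xf_n(xg)f_n(x)$ converge pointwise. The GNS construction applied to the limit gives an orthogonal representation $\pi$ and a unit vector $\xi$. By dominated convergence, $\sum_s\mu(s)\pi(s)\xi=(1-\eps)\xi$.

Put $\alpha(x)=\pi(x)\xi$ and $b(s)=\xi-\pi(s)\xi$. Then
\[
\alpha(x)-\alpha(xs)=\pi(x)b(s),\qquad \sum_s\mu(s)b(s)=\eps\xi,\qquad \|b(s)\|^2=2\IP{b(s),\xi}.
\]
This gives \eqref{eq:b}.

Let $u=u_i$ and $\nabla_su(x)=u(xs)-u(x)$. We have $\sum_s\mu(s)\|\nabla_su\|^2=2\lambda_i$ and $\IP{u,\nabla_su}=-\frac12\|\nabla_su\|^2$. Define
\[
\Lambda_i=\tfrac14\sum_s\mu(s)\|b(s)\|^2\|\nabla_su\|^2 .
\]
It obeys the stated bounds, and $D(u)=\eps-\Lambda_i$. Next,
\[
\pi(x)^{-1}Tu(x)=\eps u(x)\xi+\sum_s\mu(s)\nabla_su(x)\,b(s).
\]
Take squared norms and sum over $x\in G$. The first term contributes $\eps^2$. The cross term contributes
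\[
\eps\sum_s\mu(s)\|b(s)\|^2\IP{u,\nabla_su}=-2\eps\Lambda_i .
\]
By Cauchy--Schwarz in $s$, the last term contributes at most $2\eps\cdot2\lambda_i$. Hence
\[
\|Tu\|_\Omega^2\le\eps^2-2\eps\Lambda_i+4\eps\lambda_i .
\]
Insert these into Lemma~\ref{lem:comm} and divide by $\eps$.
\end{proof}

Our second use turns a gradient estimate for positive eigenfunctions into Yang's inequality.

\begin{prop}\label{prop:grad}
Let $\mu$ be finitely supported, $\rho=\rho(G)$ and $K\ge1$. Suppose that for every finite $\Omega$ and every $0<\eps\le K^{-2}$ there are positive functions $h,h_\eps$ on $G$ such that
\[
Ph=\rho h\quad\text{and}\quad Ph_\eps=(\rho+\eps)h_\eps\quad\text{on }\Omega ,
\]
and such that $\alpha=\log(h_\eps/h)$ satisfies $|\alpha(x)-\alpha(x')|\le K\sqrt\eps$ for all neighbours $x,x'$. Then $C_Y(G,\mu)\le289K^6$.
\end{prop}

\begin{proof}
We may assume that $z>\lambda_{\min}$. Take $\eps=(z-\lambda_{\min})/(16K^4)$, which is at most $K^{-2}$. Write $\delta(x,x')=\alpha(x')-\alpha(x)$, so that $|\delta|\le K\sqrt\eps\le1$ on edges. For $x\in\Omega$, put
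\[
w(x,x')=P(x,x')\frac{h(x')}{h(x)},\qquad m_p(x)=\sum_{x'}w(x,x')\,\delta(x,x')^p\quad(p=1,2).
\]
The eigenvalue equations say that $\sum_{x'}w=\rho$ and $\sum_{x'}w\,(e^\delta-1)=\eps$. Since $0\le e^\delta-1-\delta\le\delta^2$, we obtain
\begin{equation}\label{eq:m}
\eps-m_2\le m_1\le\eps,\qquad m_2\le K^2\eps,\qquad|m_1|\le K^2\eps .
\end{equation}

Let $u=u_i=hv$. For $x\in\Omega$ and $p=1,2$,
\[
\sum_{x'}P(x,x')u(x')\delta(x,x')^p=u(x)m_p(x)+J_p(x),
\]
where
\[
J_p(x)=\sum_{x'}P(x,x')h(x')\big(v(x')-v(x)\big)\delta(x,x')^p .
\]
As $|\delta|\le1$, Cauchy--Schwarz gives
\[
J_p(x)^2\le m_2(x)\sum_{x'}P(x,x')h(x)h(x')\big(v(x')-v(x)\big)^2 .
\]
Thus $\|J_p\|_\Omega^2\le2K^2\eps E_i$ by \eqref{eq:gs}. Since $-Tu=um_1+J_1$ on $\Omega$,
\[
\|Tu\|_\Omega^2\le2K^4\eps^2+4K^2\eps E_i .
\]
The antisymmetry of $\delta$ gives $\IP{u,um_1+J_1}=0$. Together with \eqref{eq:m}, this yields
\[
2D(u)=\IP{u,um_2+J_2}\ge\eps+\IP{u,J_1+J_2}\ge\eps-2K\sqrt{2\eps E_i}\ge\frac\eps2-4K^2E_i .
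\]
Lemma~\ref{lem:comm}, multiplied by $4/\eps$, now gives
\[
\sum_iy_i^2\le\sum_iy_i\Big(\frac{8K^2y_i}\eps E_i+8K^4\eps+16K^2E_i\Big).
\]
Here $y_i\le16K^4\eps$ and $8K^4\eps=\frac12(y_i+E_i)$. Therefore
\[
\sum_iy_i^2\le(256K^6+32K^2+1)\sum_iy_iE_i .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Amenable groups}

Let $G$ be amenable. Then $0\in\spec\Delta$ by Kesten's theorem \cite{Kes}. By the maximum principle, $0$ is not an eigenvalue, since $G$ is infinite. So $0$ is an accumulation point of $\spec\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Proposition~\ref{prop:spec} with $\eps\to0$ in $\spec\Delta$. Fix $1\ne s\in\supp\mu$, and let $\theta=\mu(s)\|b(s)\|^2/(2\eps)\in[0,1]$. By \eqref{eq:b},
\[
\mu(s)\|b(s)\|\le\eps+\sum_{t\ne s}\mu(t)\|b(t)\| .
\]
Using Cauchy--Schwarz and dividing by $\sqrt{2\eps}$, we get
\[
\sqrt{\mu(s)\theta}\le\sqrt{\eps/2}+\sqrt{(1-\mu(s))(1-\theta)} .
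\]
Hence $\limsup\theta\le1-\mu(s)$, and so $\limsup\Lambda_i/\eps\le(\frac1{\mu_*}-1)\lambda_i$. Passing to the limit in \eqref{eq:master} proves \eqref{eq:refined}. Since $y_i\le2$, it follows that $C_Y\le4+2(\frac1{\mu_*}-1)=\frac2{\mu_*}+2$.

For the simple random walk on $\Z$, an interval of $n-1$ points has $\lambda_j=1-\cos(\pi j/n)$. Let $n\to\infty$ and then $k\to\infty$. The ratio of the two sums in \eqref{eq:refined}, and of those in \eqref{eq:Y}, tends to
\[
\int_0^1(1-t^2)^2\,dt\Big/\int_0^1(1-t^2)t^2\,dt=4 .
\]

Finally, take the infinite dihedral group $\IP{s,t\mid s^2,t^2}$ with $\mu(s)=1-m$ and $\mu(t)=m$. The set $\{1,s\}$ has eigenvalues $m$ and $2-m$, so $C_Y\ge(2-2m)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For the upper bound, let $\eps>0$ be the largest point of $\spec\Delta$ in $(0,z/2]$. Since $z\le\max\spec\Delta$, either $\eps=z/2$, or $\eps$ is the left end of a gap whose right end exceeds $z/2$. In both cases $z\le2\kappa\eps$.

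We have $0\le\Lambda_i\le2\lambda_i$ and $z-2\eps\ge0$. So the bracket on the right of \eqref{eq:master} is at most
\[
4\lambda_i+(z-2\eps)\frac{2\lambda_i}\eps=\frac{2z}\eps\lambda_i\le4\kappa\lambda_i .
\]
On the left, $y_i-\eps\ge\frac12(y_i-\lambda_i)$. Hence $\sum_iy_i^2\le(8\kappa+1)\sum_iy_i\lambda_i$.

For the lower bound, suppose that \eqref{eq:Y} holds with constant $C$. The convex function
\[
t\mapsto\sum_{i\le k}(t-\lambda_i)\big(t-(1+C)\lambda_i\big)
\]
is non-positive at $\lambda_{k+1}$. It is also non-positive at $\lambda_k$, by \eqref{eq:Y} for $k-1$. Therefore
\begin{equation}\label{eq:allt}
\sum_{j=1}^{|\Omega|}(t-\lambda_j)_+\big(t-(1+C)\lambda_j\big)\le0\qquad\text{for all }t\le\lambda_{|\Omega|}.
\end{equation}

Let $\Omega_n$ be finite sets with $|\Omega_ns\,\triangle\,\Omega_n|/|\Omega_n|\to0$ for all $s\in G$. Let $\nu$ be the spectral measure of $\Delta$ at $\delta_1$. Comparing moments shows that the empirical measures of the Dirichlet eigenvalues of $\Omega_n$ converge weakly to $\nu$. The support of $\nu$ is $\spec\Delta$, because a spectral projection that kills $\delta_1$ kills all its translates.

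Let $a<b$ be the ends of a gap, and let $t\in(a,b)$. For large $n$ the set $\Omega_n$ has an eigenvalue above $t$. So \eqref{eq:allt} gives
\[
\int_{[0,a]}(t-\lambda)\big(t-(1+C)\lambda\big)\,d\nu(\lambda)\le0 .
\]
As $\nu([0,a])>0$, this forces $t\le(1+C)a$. Letting $t\uparrow b$ gives $b/a\le1+C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tf}]
The reduced $C^*$-algebra of a countable torsion-free amenable group has no projections other than $0$ and $1$. This is the Kadison--Kaplansky conjecture for such groups, a consequence of the theorem of Higson and Kasparov \cite{HK}; see \cite{Val}. Since $\mu\in\ell^1(G)$, the operator $\Delta$ belongs to this algebra. Its spectrum is therefore connected, and $\kappa=1$.

Now suppose that $G$ has a finite subgroup $F\ne\{1\}$. Take $\mu=(1-\delta)\mu_F+\delta\mu_0$, where $\mu_F$ is uniform on $F$ and $\mu_0$ is symmetric with generating support. For $\Omega=F$ we have $\lambda_1\le\delta$ and $\lambda_2\ge1-\delta$. So $C_Y\ge\frac1\delta-2$.
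\end{proof}

\subsection{Hyperbolic groups}

Let $\bar G$ be a non-elementary hyperbolic group, with a finitely supported symmetric measure whose support generates it. Let $\rho=\rho(\bar G)<1$. For $\rho\le t\le1$, consider the Green function
\[
g_t(x,y)=\sum_{n\ge0}t^{-n-1}P^n(x,y).
\]
We use the following estimates from \cite[Section 2.1 and Theorems 2.3, 2.9, 3.1]{Gou}, where the parameter is $1/t$. The constants $c,\beta>0$ do not depend on $t$.

\begin{enumerate}
\item[(G1)] The function $g_t$ is finite, also for $t=\rho$, and $g_t(x,p)g_t(p,y)\le c\,g_t(x,y)$ for all $x,p,y$.
\item[(G2)] If $p$ is within a fixed distance of a geodesic from $x$ to $y$, then $g_t(x,y)\le c\,g_t(x,p)g_t(p,y)$.
\item[(G3)] For neighbours $x,x'$ and all $w,y$, with $(w|y)_x$ the Gromov product,
\[
\Big|1-\frac{g_t(x',w)\,g_t(x,y)}{g_t(x,w)\,g_t(x',y)}\Big|\le c\,e^{-\beta(w|y)_x}.
\]
\item[(G4)] For $t>\rho$, we have $\sum_wg_t(1,w)^2=-\partial_tg_t(1,1)\le c\,(t-\rho)^{-1/2}$.
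\end{enumerate}

\begin{lem}\label{lem:green}
There is a constant $K$ such that, for all neighbours $x,x'$, all $y$ and all $0<\eps\le1-\rho$,
\[
\Big|\log\frac{g_{\rho+\eps}(x',y)}{g_\rho(x',y)}-\log\frac{g_{\rho+\eps}(x,y)}{g_\rho(x,y)}\Big|\le K\sqrt\eps .
\]
\end{lem}

\begin{proof}
For $t>\rho$, the resolvent identity gives $-\partial_tg_t(x,y)=\sum_wg_t(x,w)g_t(w,y)$. Hence
\begin{equation}\label{eq:der}
\partial_t\log\frac{g_t(x',y)}{g_t(x,y)}
=\sum_w\frac{g_t(x,w)g_t(w,y)}{g_t(x,y)}\Big(1-\frac{g_t(x',w)\,g_t(x,y)}{g_t(x,w)\,g_t(x',y)}\Big).
\end{equation}
Let $x=p_0,\dots,p_d=y$ be a geodesic, and assign to each $w$ a nearest point $p_j$ on it. By hyperbolicity, $p_j$ is within bounded distance of geodesics from $x$ to $w$ and from $w$ to $y$. Moreover, $(w|y)_x\ge j-O(1)$. Applying (G2) twice and then (G1), we get
\[
g_t(x,w)g_t(w,y)\le c^2g_t(x,p_j)\,g_t(p_j,w)^2\,g_t(p_j,y)\le c^3g_t(x,y)\,g_t(p_j,w)^2 .
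\]
By (G3) and (G4), the absolute value of \eqref{eq:der} is at most a constant times
\[
\sum_{j=0}^de^{-\beta j}\sum_wg_t(p_j,w)^2=O\big((t-\rho)^{-1/2}\big).
\]
Integrate over $(\rho,\rho+\eps)$, using that $g_t\uparrow g_\rho$ as $t\downarrow\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If $\bar G=G/N$ is elementary, then $G$ is amenable and Theorem~\ref{thm:finite} applies. Otherwise, equip $\bar G$ with the image of $\mu$, and write $x\mapsto\bar x$ for the quotient map. By \eqref{eq:kesten}, $\rho(\bar G)=\rho(G)=\rho$. Enlarge the constant in Lemma~\ref{lem:green} so that $K^{-2}\le1-\rho$.

Given a finite set $\Omega\subset G$, pick $y\in\bar G$ outside its image. The functions $h(x)=g_\rho(\bar x,y)$ and $h_\eps(x)=g_{\rho+\eps}(\bar x,y)$ satisfy the hypotheses of Proposition~\ref{prop:grad}.
\end{proof}

\subsection{The counterexample}

In this subsection we consider amalgamated products $\Gamma=M*_CB$, where $C$ is a finite group and $B$ is amenable. Each comes with a finite symmetric generating family $S\subset M\cup B$, and $\mu$ is uniform on $S$. Quotients of $\Gamma$ carry the image of $S$.

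For a Schreier graph $X$, let $o$ be the trivial coset and let $X_R$ be the ball of radius $R$ around $o$. The labelled graph induced on $(H\bs\Gamma)_R$ depends only on which words in $S$ of length at most $2R+1$ represent elements of $H$.

\begin{dfn}
The splitting $\Gamma=M*_CB$ is \textbf{trapping} if $M$ has a finitely generated non-abelian free subgroup of finite index, and $r:=\rho(M\bs\Gamma)>\rho(\Gamma)$.
\end{dfn}

We begin with two estimates for amalgams.

\begin{lem}\label{lem:tree}
For $\Gamma=M*_CB$ and every integer $L\ge1$,
\[
\rho(\Gamma)\le\max\big\{\rho\big((M\bs\Gamma)_{L^2}\big),\ \rho\big((B\bs\Gamma)_{L^2}\big)\big\}+\frac2L .
\]
\end{lem}

\begin{proof}
The Bass--Serre tree has the cosets $xM$ and $xB$ as vertices, and the edge $xC$ joins $xM$ to $xB$. Root it at $M$. For $x\in\Gamma$, let $v(x)$ be the endpoint of $xC$ nearer to the root. As a coset, $v(x)$ contains $x$. If $x,y$ are neighbours in $\Gamma$, then $xC$ and $yC$ share an endpoint. So either $v(x)=v(y)$, or one of them is the parent of the other.

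Choose $\theta\in\{0,\dots,L-1\}$ and $\ell\in\{0,\dots,L^2-1\}$ uniformly and independently. Split the tree into blocks by deleting the edges between depths $i$ and $i+1$ whenever $i\equiv\theta\pmod L$. We count each vertex among its own ancestors. Among the ancestors $w$ of $v(x)$ that lie in its block and satisfy $\dist(x,w)\le\ell$, let $w(x)$ be the one nearest to the root. Here $\dist$ is the word distance from $x$ to the coset $w$.

Partition $\Gamma$ according to the value of $w(x)$. Each part lies in a left translate of the $L^2$-neighbourhood of $M$ or of $B$. By \eqref{eq:quot}, its value of $\rho$ is at most the maximum in the statement.

Let $x,y$ be neighbours, with $v(x)$ equal to $v(y)$ or to its parent. These two vertices lie in different blocks with probability at most $1/L$. Suppose that they lie in the same block. The vertex $v(x)$ has at most $L$ ancestors $w$ in that block. For each of them, the conditions $\dist(x,w)\le\ell$ and $\dist(y,w)\le\ell$ disagree for at most one value of $\ell$. If they agree for all these $w$, then both hold for $w=v(x)$, and so $w(x)=w(y)$. Thus $x$ and $y$ are separated with probability at most $1/L+L/L^2$. Apply \eqref{eq:cut}.
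\end{proof}

\begin{lem}\label{lem:root}
Let $X=M\bs\Gamma$. Then $\rho(X\setminus\{o\})\le\rho(\Gamma)$. If the splitting is trapping, then:
\begin{enumerate}
\item[(a)] there is a positive $h\in\ell^2(X)$ with $Ph=rh$;
\item[(b)] $\rho(M'\bs\Gamma)>r$ whenever $M\le M'\le\Gamma$ and $[M':M]=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the set of elements whose reduced words begin with a syllable in $B\setminus C$. By the normal form theorem, $\Gamma\setminus M$ is the disjoint union of the sets $mW$, for $mC\in M/C$, and $WS\subset W\cup C$. So the graph $X\setminus\{o\}$ is isomorphic to $C\bs W$. As $C$ is finite, \eqref{eq:quot} gives $\rho(X\setminus\{o\})=\rho(W)\le\rho(\Gamma)$.

(a) Deleting $o$ changes $P$ by an operator of finite rank. Hence the essential spectrum of $P$ on $X$ is bounded above by $\rho(\Gamma)<r$, and $r$ is an eigenvalue. The absolute value $h$ of an eigenfunction also maximizes the Rayleigh quotient, so $Ph=rh$. It is positive because $X$ is connected.

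(b) Suppose that $\rho(M'\bs\Gamma)\le r$, and form $\bar h$ on $M'\bs\Gamma$ as in the proof of \eqref{eq:quot}. Then $\IP{P\bar h,\bar h}=\IP{Ph,h}$, so each application of Cauchy--Schwarz is an equality. Thus $h(xs)/h(x)$ is constant on every fibre, for each $s\in S$. The same then holds for $h(xg)/h(x)$, for each $g\in\Gamma$.

An element $g\in M'$ permutes the fibre $M\bs M'$, so on this fibre the constant must be $1$. Therefore $h$ is constant on the infinite set $M\bs M'$, which contradicts $h\in\ell^2(X)$.
\end{proof}

Next we replace $M$ by finite expander quotients. We use the theorem of Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SGV} in the following form. If a subgroup of $GL_n(\Z)$ is generated by a finite symmetric set, and the identity component of its Zariski closure is perfect, then the Cayley graphs of its reductions modulo primes form a family of expanders.

\begin{lem}\label{lem:exp}
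Suppose that $M$ has a finitely generated non-abelian free subgroup of finite index, and let $\Sigma$ be a finite symmetric generating set of $M$. There are $c>0$ and finite quotients $q_j:M\to A_j$ with two properties. Each $m\ne1$ has $q_j(m)\ne1$ for all large $j$. Every $f:A_j\to\mathbb R$ with sum zero satisfies
\begin{equation}\label{eq:exp}
\sum_{m\in\Sigma}\sum_{x\in A_j}\big(f(xq_j(m))-f(x)\big)^2\ge c\|f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Choose a normal free subgroup $F$ of finite index $d$, and embed it in $SL_2(\Z)$. The induced representation embeds $M$ in $GL_{2d}(\Z)$. The identity component of the Zariski closure lies in $SL_2^d$. Its projection to each factor contains a non-abelian free group, and so is all of $SL_2$. Its radical therefore projects trivially to each factor. Thus it is semisimple, and in particular perfect.

Let $q_j$ be reduction modulo the $j$-th prime. The theorem just quoted and Cheeger's inequality give \eqref{eq:exp}.
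\end{proof}

Fix a trapping splitting $\Gamma=M*_CB$, put $X=M\bs\Gamma$, and take $q_j$ as above. For large $j$, the map $q_j$ is injective on $C$, and it extends to a surjection
\[
q_j:\Gamma\to\Gamma_j:=A_j*_CB .
\]
Since $C$ is finite, any given reduced word remains reduced in $\Gamma_j$ for large $j$. For $C\le C'\le B$, the subgroup $\IP{M,C'}$ consists of the elements whose $B$-syllables all lie in $C'$, and the same holds in $\Gamma_j$. Hence, for fixed $g\in\Gamma$ and all large $j$,
\begin{equation}\label{eq:local}
\begin{gathered}
q_j(g)=1\iff g=1,\qquad q_j(g)\in B\iff g\in B,\\
q_j(g)\in\IP{A_j,C'}\iff g\in\IP{M,C'} .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:fill}
We have $\limsup_j\rho(\Gamma_j)\le r$. Moreover, there is $\gamma>0$ with the following property. For every $R$ and all sufficiently large $j$, some finite set $\Omega\subset\Gamma_j$ satisfies
\[
\lambda_1(\Omega)=1-\rho(X_R),\qquad\lambda_2(\Omega)\ge1-r+\gamma .
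\]
\end{lem}

\begin{proof}
Fix $L$. By \eqref{eq:local}, for large $j$ the balls of radius $L^2$ in $A_j\bs\Gamma_j$ and $B\bs\Gamma_j$ agree with those in $X$ and $B\bs\Gamma$. By \eqref{eq:kesten}, $\rho(B\bs\Gamma)=\rho(\Gamma)<r$. So Lemma~\ref{lem:tree} gives $\rho(\Gamma_j)\le r+2/L$. This proves the first claim.

Let $N_j=M\cap\ker q_j$ and $Y=N_j\bs\Gamma$. Then $Y$ covers $X$, and the fibre over $o$ is $A_j$. Put $\Ee(f)=r\|f\|^2-\IP{Pf,f}$. We claim that there is $\gamma>0$, independent of $j$, such that every finitely supported $f$ on $Y$ satisfies
\begin{equation}\label{eq:poinc}
\sum_{x\in A_j}f(x)=0\quad\Longrightarrow\quad\Ee(f)\ge\gamma\|f\|^2 .
\end{equation}
The constants $c_1,c_2$ below do not depend on $j$.

Lift the function $h$ of Lemma~\ref{lem:root} to $Y$ and write $f=hv$. By \eqref{eq:gs},
\[
\Ee(f)=\frac1{2|S|}\sum_{x\in Y}\sum_{s\in S}h(x)h(xs)\big(v(xs)-v(x)\big)^2\ge0 .
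\]
Write each $m\in\Sigma$ as a fixed word $s_1\cdots s_n$ in $S$. For $x\in A_j$, the path $x,xs_1,\dots,xm$ projects to a fixed loop in $X$. So $h$ is bounded below along it, uniformly in $x$ and $j$. Also $v=f/h(o)$ on $A_j$, and each map $x\mapsto xs_1\cdots s_i$ is injective. Cauchy--Schwarz along these paths gives
\[
\sum_{m\in\Sigma}\sum_{x\in A_j}\big(f(xm)-f(x)\big)^2\le c_1\Ee(f).
\]
By \eqref{eq:exp}, the function $f_0=f\mathbf 1_{A_j}$ satisfies $\|f_0\|^2\le c_2\Ee(f)$.

By \eqref{eq:quot} and Lemma~\ref{lem:root}, $\rho(Y\setminus A_j)\le\rho(\Gamma)$. Since $\Ee$ is a non-negative quadratic form and $\Ee(f_0)\le2\|f_0\|^2$,
\[
\big(r-\rho(\Gamma)\big)\|f-f_0\|^2\le\Ee(f-f_0)\le2\Ee(f)+2\Ee(f_0)\le(2+4c_2)\Ee(f).
\]
This proves \eqref{eq:poinc}.

Let $\Omega\subset Y$ be the preimage of $X_R$, which is finite. Then $\rho(\Omega)=\rho(X_R)$ by \eqref{eq:quot}. Also $\lambda_2(\Omega)\ge1-r+\gamma$, by \eqref{eq:poinc} and the min-max principle.

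It remains to see that, for large $j$, the natural map $Y\to\Gamma_j$ is injective on the preimage of $X_{R+1}$. This identifies $\Omega$ with an induced subgraph of $\Gamma_j$. Suppose that $q_j(mg)=q_j(m'g')$, where $m,m'\in M$ and $g,g'$ have length at most $R+1$. Then $q_j(gg'^{-1})\in A_j$. There are only finitely many possible pairs $g,g'$, so for large $j$, \eqref{eq:local} gives $gg'^{-1}\in M$. Hence $mg(m'g')^{-1}\in M\cap\ker q_j=N_j$, as required.
\end{proof}

\begin{rem}\label{rem:vf}
Take $\Gamma=F_5*\Z$, with $M=F_5$ and the $12$ standard generators. Ten generators fix $o$, so $r\ge\frac{10}{12}$. The sum of these ten has norm $2\sqrt9=6$ in the regular representation \cite{Kes2}, so $\rho(\Gamma)\le\frac8{12}$. The splitting is therefore trapping. Letting $j\to\infty$ and then $R\to\infty$ in Lemma~\ref{lem:fill} shows that $C_Y(A_j*\Z)\to\infty$. These groups are virtually free, and $\mu_*=\frac1{12}$ for all large $j$.
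\end{rem}

To obtain a single group we iterate Lemma~\ref{lem:fill}. From now on, $B=(\Z/2\Z)\wr\Z=\IP{a,t}$ is the lamplighter group. The amalgamated subgroups $C$ are finite subgroups of its base group, which is generated by the commuting involutions $a_\ell=t^\ell at^{-\ell}$.

\begin{prop}\label{prop:step}
Let $\Gamma=M*_CB$ be trapping, with $r$ and $\gamma$ as above. Let $\eta>0$, and let $Z\subset\Gamma$ be finite. Then, for a suitable $j$, the map $q_j$ is injective on $Z$ and the following hold.
\begin{enumerate}
\item[(a)] $\Gamma_j$ has a trapping splitting $M'*_{C'}B$, with $A_j\le M'$ and $C\le C'$, such that $r'=\rho(M'\bs\Gamma_j)$ satisfies $r<r'\le r+\eta$.
\item[(b)] Some finite $\Omega\subset\Gamma_j$ satisfies $\lambda_1(\Omega)\le1-r+\eta$ and $\lambda_2(\Omega)\ge1-r+\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $R\ge2/\eta$ with $\rho(X_R)\ge r-\eta$. For $\ell$ so large that $a_\ell\notin C$, put
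\[
C'=C\times\IP{a_\ell},\qquad M^*=\IP{M,C'}=M*_CC' .
\]
An element $g\notin M$ has a syllable in $B\setminus C$, and this syllable lies in $C'$ for only finitely many $\ell$. We may therefore fix $\ell$ so that $(M^*\bs\Gamma)_R$ agrees with $X_R$. Since $[M^*:M]=\infty$, Lemma~\ref{lem:root}(b) gives
\[
r^*:=\rho(M^*\bs\Gamma)>r .
\]

Only now do we choose $j$. Put $M'=\IP{A_j,C'}=A_j*_CC'$, so that $\Gamma_j=M'*_{C'}B$, and let $X'=M'\bs\Gamma_j$. By \eqref{eq:local} and Lemma~\ref{lem:fill}, for large $j$ the map $q_j$ is injective on $Z$, statement (b) holds, and
\[
[A_j:C]\ge3,\qquad X'_R\cong X_R,\qquad\rho(\Gamma_j)<\min\{r^*,\,r+\eta/2\}.
\]
The group $M'$ is an amalgam of finite groups, with indices $[A_j:C]\ge3$ and $[C':C]=2$. So it has a finitely generated non-abelian free subgroup of finite index \cite{Ser}. The graph $X'$ is a quotient of $M^*\bs\Gamma$, so \eqref{eq:quot} gives $r'\ge r^*>\max\{r,\rho(\Gamma_j)\}$. Thus the new splitting is trapping.

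For the upper bound, partition $X'$ into the ball around $o$ of uniformly random radius in $\{0,\dots,R-1\}$ and its complement. The ball has $\rho\le r$. The complement has $\rho\le\rho(\Gamma_j)$, by Lemma~\ref{lem:root}. By \eqref{eq:cut}, $r'\le r+\eta/2+1/R\le r+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start from $G_1=F_5*B$, with $M=F_5$ and $C=\{1\}$. Let $S$ consist of a free basis of $F_5$, its inverses, and $a,t,t^{-1}$. As in Remark~\ref{rem:vf},
\[
r_1:=\rho(F_5\bs G_1)\ge\tfrac{10}{13}>\tfrac9{13}\ge\rho(G_1),
\]
so this splitting is trapping.

Suppose that $G_n$ has been constructed, with a trapping splitting and associated numbers $r_n$ and $\gamma_n$. Choose $\eta_n>0$ with
\[
\eta_n\le\tfrac12\min\{\eta_{n-1},\gamma_n\},\qquad\omega(3\eta_n)<\tfrac12\gamma_n ,
\]
where $\eta_0=1$. Let $Z_n\subset G_n$ be a finite set containing the ball of radius $n$. For $n>1$, we also require it to contain the image of $Z_{n-1}$ and the set $\Omega_{n-1}\cup\Omega_{n-1}S$. Proposition~\ref{prop:step}, applied with $\eta_n$ and $Z_n$, gives a quotient $G_{n+1}$ with a trapping splitting and a finite set $\Omega_n\subset G_{n+1}$.

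Let $G$ be the direct limit of $G_1\to G_2\to\cdots$. Each $Z_n$ injects into $G$. In particular, $S$ has $13$ distinct elements in $G$, and each $\Omega_n$ embeds in $G$ with the same Dirichlet eigenvalues. Each $G_{n+1}$ is the amalgam of a finite group with $B$, and the maps respect these splittings. So $G$ is the amalgam of a locally finite group with $B$. In particular, $G$ is infinite.

Every finite induced subgraph of $G$ occurs in some $G_m$. Since $r_m<r_{m+1}\le r_m+\eta_m$, we have for every $n$
\[
\rho(G)\le\sup_m\rho(G_m)\le\sup_mr_m\le r_n+2\eta_n .
\]
Proposition~\ref{prop:step}(b) now gives
\[
\lambda_1(\Omega_n)-\lambda_{\min}\le3\eta_n\to0,\qquad
\lambda_2(\Omega_n)-\lambda_1(\Omega_n)\ge\gamma_n-\eta_n>\omega(3\eta_n).
\]
This is the first assertion.

The Yang-type inequality for $k=1$ would give $(\lambda_2-\lambda_1)(1-\lambda_1)\le C_{YT}(\lambda_1-\lambda_{\min})$ for some constant $C_{YT}$. Since $1-\lambda_1(\Omega_n)\to\rho(G)>0$, this is impossible when $\omega(t)=\sqrt t$. Yang's inequality is stronger, so it fails too.
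\end{proof}

\section{Applications}\label{sec:app}

The bounds that \cite[Section 5]{HY} derives from the Yang-type inequality carry restrictions on $\lambda_k$, such as $\lambda_k\le1-\delta$. With Yang's inequality, the classical deductions apply to the whole spectrum.

\begin{cor}
Let $(G,\mu)$ be as in Theorem~\ref{thm:hyp}, or amenable with $\kappa<\infty$, and let $C=C_Y(G,\mu)$. For all finite $\Omega$ and all $k<|\Omega|$,
\[
\lambda_{k+1}-\frac1k\sum_{i=1}^k\lambda_i\le\frac Ck\sum_{i=1}^k(\lambda_i-\lambda_{\min}),
\qquad
\lambda_{k+1}-\lambda_{\min}\le(1+C)\,k^{C/2}(\lambda_1-\lambda_{\min}).
\]
In particular, on a torsion-free amenable group, $\lambda_{k+1}\le10\,k^{9/2}\lambda_1$ for every $\mu$.
\end{cor}

\begin{proof}
The sequence $y_i$ is non-increasing and $E_i$ is non-decreasing. By Cauchy--Schwarz, \eqref{eq:Y} and Chebyshev's sum inequality,
\[
\frac1k\Big(\sum_iy_i\Big)^2\le\sum_iy_i^2\le C\sum_iy_iE_i\le\frac Ck\sum_iy_i\sum_iE_i .
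\]
This gives the first bound.

For the second, note that $E_1>0$. Otherwise $P$ would have a non-negative, finitely supported eigenfunction on an infinite connected network. The recursion of Cheng and Yang \cite{CY07} (see also \cite[Section 5]{HY}) states that if $0<E_1\le\dots\le E_{k+1}$ satisfy
\[
\sum_{i\le j}(E_{j+1}-E_i)^2\le C\sum_{i\le j}(E_{j+1}-E_i)E_i\qquad\text{for all }j\le k ,
\]
then $E_{k+1}\le(1+C)k^{C/2}E_1$. The hypothesis is \eqref{eq:Y}. The last assertion follows from Corollary~\ref{cor:tf}.
\end{proof}

\end{document}
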